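\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\pf}{\mathfrak{p}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Growth of spherical functions on the crown domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X=G/K$ be an irreducible Riemannian symmetric space of the
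noncompact type, and let $v$ be a $K$-fixed unit vector in an irreducible
unitary representation $\pi$ of $G$. The orbit map $gK\mapsto\pi(g)v$
continues holomorphically to the \emph{crown domain} $\Xi\subset X_\C$.
Its norm at a point $gt.x_0\in\Xi$, with $g\in G$ and $t\in\exp(i\af)$,
is given by the spherical function of $\pi$ (see \cite[\S4]{KS1}):
$$\|\pi(gt)v\|^2=\phi_\mu(t^2.x_0).$$

The main theorem of Kr\"otz and Opdam \cite[Th.~7.1, 7.2, 7.9]{KO} bounds
this quantity on a ray which ends in the distinguished boundary of $\Xi$.
At distance $\e$ from the end point it is $O(\e^{s}|\log\e|^{d})$, with
explicit exponents $s$ and $d$. Their estimates for Maa\ss{} cusp forms
rest on this theorem. We give
\begin{itemize}
\item a short proof of the theorem, for all $X$, all distinguished
boundary points, all complex $\mu$ and complex $\e$
(Theorem~\ref{th=main});
\item a matching lower bound for the unitary principal series of every
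$X$ (Theorem~\ref{th=lower}).
\end{itemize}
The first item is complete at the end of Section~\ref{sec=upper}. The
second shows that the exponents cannot be improved. It also shows that a
logarithm has to be added in two rows of the table in \cite{KO}
(Remark~\ref{rem=corr}).

The proof in \cite{KO} is the only earlier one known to us. It sets up a
theory of exponents along hyperplane arrangements, deforms the root
multiplicities, and recovers the exponents from the monodromy of the
deformed system, which factors through an affine Hecke algebra. The
leading exponent is then selected with the Littlewood--Richardson rule and
computer character tables. Real rank one had been settled in
\cite[Th.~5.1]{KS1}. More recently Simon \cite{Si} obtained polynomial
bounds for all $K$-finite vectors, with an unspecified exponent.

Our proof differentiates $\phi_\mu$ with Heckman's operators \cite{H1} and
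multiplies the $j$-th derivatives by $\e^j$. The resulting functions
satisfy an ordinary differential system along the ray whose residue is
\emph{block triangular}. The diagonal blocks are $j-L$, where $L$ is an
explicit element of the group algebra of the Weyl group, and one
comparison of coefficients gives the eigenvalues of $L$ for all root
systems. No deformation, monodromy or character theory is needed. From the
theory of Dunkl operators we use only the two basic facts (D1) and (D2)
below.

Several ingredients have precedents. Rescaling derivatives by powers of
$\e$ is classical. In \cite{KO} it is applied to ordinary derivatives,
and the eigenvalues of the residue are then found through monodromy. That
an exponent is a degree minus the eigenvalue of a sum over reflections is
known from \cite{O1} and \cite{KO}. First order systems along rays were
used to estimate eigenfunctions of Dunkl operators in \cite{O2},
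\cite{RJ} and \cite{La}, and equations on singular lines were studied in
\cite{OS}. Our treatment of $L$ is modelled on the familiar one for the
Hamming and Johnson graphs \cite{BCN}.

\section{The distinguished boundary and its root data}

We first fix notation. Then we recall some classical facts on the roots
which take integral values at a distinguished boundary point.

\subsection{The crown}
We take $G$ connected and simple, contained in its complexification
$G_\C$. Let $\gf=\kf\oplus\pf$ be the Cartan decomposition, $\theta$ the
Cartan involution, and $G=NAK$ an Iwasawa decomposition. Write
$\Sigma\supset\Sigma^+$ for the restricted roots on $\af$, $m_\alpha$ for
their multiplicities, $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$,
$W$ for the Weyl group, and $\sigma_\alpha\in W$ for the reflection in
$\alpha$. With $x_0$ the base point of $X_\C=G_\C/K_\C$, the crown is
$$\Xi=G\exp(i\pi\Omega/2).x_0,\qquad
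\Omega=\{Y\in\af\mid |\alpha(Y)|<1\ \ \forall\alpha\in\Sigma\}.$$
Its distinguished boundary consists of the $G$-orbits through the points
$\exp(i\pi\eta/2).x_0$, where $\eta$ is an extremal point of
$\overline\Omega$. We fix such an $\eta$ and put
$$t_\e=\exp\big(i\pi(1-\e)\eta/2\big).$$

Let $m_1$ be the multiplicity of the longest roots, and $m_2$ that of the
other unmultipliable roots if there are any. By the classification
\cite[Ch.~X, Table~VI]{Hel1}, when $m_2$ is defined we have $m_1=1$, or
$(m_1,m_2)=(2,2)$, or $(m_1,m_2)=(3,4)$ with $\Sigma$ of type $C_l$ or
$BC_l$. In particular
\begin{equation}\label{eq=m}
1\le m_1\le m_2 .
\end{equation}

\subsection{Roots at an extremal point}
Let $\Sigma_\eta$ be the system of unmultipliable roots with
$\alpha(\eta)\in\Z$, and let $W'$ be its Weyl group. Then $W'$ contains
the stabilizer $W_\eta$ of $\eta$ in $W$. Put
$$\Delta=\{\alpha\in\Sigma\mid\alpha(\eta)=1\}\subset\Sigma_\eta .$$

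We may take $\eta$ dominant. It is then a vertex of the fundamental
alcove, so the diagram of $\Sigma_\eta$ is the extended Dynkin diagram
with one node removed. Among the remaining nodes only the affine one is
nonzero on $\eta$, so $\Delta$ lies in the component of that node. Since
$\eta$ is extremal, $\Delta$ spans $\af^*$. Hence $\Sigma_\eta$ is
irreducible, and $\eta$ is a minuscule coweight for it. In Bourbaki's
numbering, the cases with $\Sigma_\eta\ne\Sigma$ are
$$\begin{array}{ll}
(B_l,\omega_l/2)\to(D_l,\omega_l),\qquad&(BC_l,\omega_l)\to(C_l,\omega_l),\\
(E_7,\omega_2/2)\to(A_7,\omega_1),&(E_8,\omega_1/2)\to(D_8,\omega_1),\\
(E_8,\omega_2/3)\to(A_8,\omega_1),&(F_4,\omega_4/2)\to(B_4,\omega_1),\\
(G_2,\omega_1/3)\to(A_2,\omega_1).&
\end{array}$$
Each arrow leads from $(\Sigma,\eta)$ to $(\Sigma_\eta,\eta)$. We read
$C_1$ as $A_1$ and $(D_3,\omega_3)$ as $(A_3,\omega_1)$.

Let $\gamma_1,\dots,\gamma_r$ be a maximal family of mutually orthogonal
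long roots in $\Delta$, and put
$w_k=\sigma_{\gamma_1}\cdots\sigma_{\gamma_k}$. We use two standard
properties of minuscule coweights. The first is due to Harish-Chandra and
Moore \cite{Mo}; for the second see \cite{RRS}.
\begin{enumerate}
\item[(R1)] Every other root in $\Delta$ takes the value $1$ on one or two
of the coroots $\gamma_p^\vee$, and $0$ on the rest. Accordingly we say
that it has type $\{p\}$ or type $\{p,q\}$. The roots of type $\{p\}$ are
long; let $b$ be their total multiplicity. Let $a_1$ and $a_2$ be the
total multiplicities of the long and of the short roots of type $\{p,q\}$.
These three numbers do not depend on $p,q$.
\item[(R2)] The elements $w_0=1,w_1,\dots,w_r$ represent the double cosets
$W_\eta\backslash W'/W_\eta$.
\end{enumerate}
Up to diagram automorphisms the data are as follows. For $r=1$ the value
of $a_1$ plays no role.

\medskip
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
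\begin{tabular}{|c|c|c|c|c|c|}
\hline
\multicolumn{6}{|c|}{\textsf{Root data at an extremal point}}\\
\hline\hline
$\Sigma_\eta$&$\eta$&$r$&$a_1$&$a_2$&$b$\\ \hline\hline
$A_{l-1}$&$\omega_r$ $(2r\le l)$&$r$&$2m_1$&$0$&$(l-2r)m_1$\\ \hline
$B_l$ $(l\ge3)$&$\omega_1$&$2$&$2(l-2)m_1$&$m_2$&$0$\\ \hline
$C_l$ $(l\ge2)$&$\omega_l$&$l$&$0$&$m_2$&$0$\\ \hline
$D_l$ $(l\ge4)$&$\omega_1$&$2$&$2(l-2)m_1$&$0$&$0$\\ \hline
$D_l$ $(l\ge4)$&$\omega_l$&$\lfloor l/2\rfloor$&$4m_1$&$0$&$2(l-2r)m_1$\\ \hline
$E_6$&$\omega_1$&$2$&$6m_1$&$0$&$4m_1$\\ \hline
$E_7$&$\omega_7$&$3$&$8m_1$&$0$&$0$\\ \hline
\end{tabular}

\smallskip\texttt{Table 1}
\end{center}

\section{Upper bound for holomorphically extended spherical functions}
\label{sec=upper}

For $\mu\in\af_\C^*$ let $\phi_\mu(x)=\int_Ka(kx)^{\rho+\mu}\,dk$, where
$x\in Na(x).x_0$ with $a(x)\in A$. We regard $\phi_\mu(t_\e^2.x_0)$ as a
function of $\e$, continued analytically from $\e=1$ along $(0,1]$.

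\begin{thm}[Kr\"otz--Opdam]\label{th=main}
Let $s_\eta$ and $d_\eta\in\{0,1\}$ be as in Table~2, and let
$\mu\in\af_\C^*$. There are $\e_0,C>0$ such that the following holds on the
slit disc $0<|\e|<\e_0$, $|\arg\e|<\pi$.
\begin{enumerate}
\item The function $\phi_\mu(t_\e^2.x_0)$ extends holomorphically, and
$$|\phi_\mu(t_\e^2.x_0)|\le C\,|\e|^{s_\eta}|\log\e|^{d_\eta}.$$
\item It is a finite sum of terms $\e^s(\log\e)^kf_{s,k}(\e)$ with $s$
real and $f_{s,k}$ holomorphic at $0$. The leading exponent of this
expansion is at least $s_\eta$. If it equals $s_\eta$, then it carries at
most the power $d_\eta$ of $\log\e$.
\end{enumerate}
\end{thm}

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
\multicolumn{4}{|c|}{\textsf{The exponents}}\\ \hline\hline
$\Sigma_\eta$&$\eta$&$s_\eta$&$d_\eta=1$ iff\\ \hline\hline
$A_{l-1}$&$\omega_r$&$r(1-(l+1-r)m_1/2)$&$m_1=1$, $l=2r$\\ \hline
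$B_l$&$\omega_1$&$1-(l-1)m_1-m_2$&never\\ \hline
$C_l$&$\omega_l$&$\lceil l/2\rceil(1-m_1-\lfloor l/2\rfloor m_2)$
 &$m_1=1$, $l$ odd\\ \hline
$D_l$&$\omega_1$&$2-lm_1$&$m_1=1$\\ \hline
$D_l$&$\omega_l$&$\lfloor l/2\rfloor(1-\lceil l/2\rceil m_1)$
 &$m_1=1$, $l$ even\\ \hline
$E_6$&$\omega_1$&$2-9m_1$&never\\ \hline
$E_7$&$\omega_7$&$3-15m_1$&$m_1=1$\\ \hline
\end{tabular}

\smallskip\texttt{Table 2}
\end{center}

\begin{rem}[A correction to the literature]\label{rem=corr}
Table~2 agrees with Table~4 of the arXiv version of \cite{KO}, with one
exception. For $(\Sigma,\eta)=(D_{2r},\omega_{2r})$ and
$(B_{2r},\omega_{2r}/2)$ with $m_1=1$, that table has $d_\eta=0$.
Theorem~\ref{th=lower} shows that the estimate is false there without the
logarithm. For $D_4$ the discrepancy is also visible from triality, which
interchanges $\omega_1$ and $\omega_4$.
\end{rem}

\subsection{A differential system along the ray}
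Put $\phi(Y)=\phi_\mu(\exp(Y).x_0)$. This is a $W$-invariant holomorphic
germ at $0\in\af_\C$. For $\xi\in\af_\C$ the operators of Heckman \cite{H1}
and Cherednik \cite{Ch} act on holomorphic germs at $0$ by
\begin{align*}
S_\xi&=\partial_\xi+\frac12\sum_{\alpha\in\Sigma^+}
m_\alpha\,\alpha(\xi)\coth(\alpha)\,(1-\sigma_\alpha),\\
T_\xi&=S_\xi-\frac12\sum_{\alpha\in\Sigma^+}
m_\alpha\,\alpha(\xi)\,\sigma_\alpha .
\end{align*}
We quote two facts. See \cite{Ch}, \cite{O2} and the survey \cite{H2},
where the root system is $2\Sigma$ and $k_{2\alpha}=m_\alpha/2$.
\begin{enumerate}
\item[(D1)] The $T_\xi$ commute.
\item[(D2)] $p(T)\phi=p(\mu)\phi$ for every $p\in\C[\af^*]^W$.
\end{enumerate}

For $\tau=\xi_1\otimes\dots\otimes\xi_j\in\af_\C^{\otimes j}$ put
$\phi_\tau=S_{\xi_1}\cdots S_{\xi_j}\phi$, and extend linearly. The
summands of $S_\xi$ are even in $\alpha$, so $wS_\xi w^{-1}=S_{w\xi}$.
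Therefore
\begin{equation}\label{eq=equi}
w\phi_\tau=\phi_{w\tau}\qquad(w\in W).
\end{equation}

\begin{lem}\label{lem=close}
There is an $n$ such that for each $\tau\in\af_\C^{\otimes(n+1)}$ we can
write $\phi_\tau=\sum_{j=0}^n\phi_{\tau_j}$ with
$\tau_j\in\af_\C^{\otimes j}$.
\end{lem}

\begin{proof}
Let $M_j$ be the span of the $\phi_\tau$ with $\deg\tau\le j$. It is
$W$-stable by \eqref{eq=equi}, and $T_\xi-S_\xi\in\C[W]$. By induction,
$$T_{\xi_1}\cdots T_{\xi_j}\phi\in
\phi_{\xi_1\otimes\dots\otimes\xi_j}+M_{j-1}.$$
The homogeneous invariants of positive degree generate an ideal of finite
codimension in $\C[\af^*]$. So for large $n$ every product
$\xi_1\cdots\xi_{n+1}$ has the form $\sum q_\nu p_\nu$, with $p_\nu$
invariant and $\deg q_\nu\le n$. By (D1) and (D2),
$T_{\xi_1}\cdots T_{\xi_{n+1}}\phi=\sum p_\nu(\mu)q_\nu(T)\phi\in M_n$.
\end{proof}

Let $V_j$ be the space of $W_\eta$-fixed vectors in $\af_\C^{\otimes j}$.
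The element
$$L=\frac12\sum_{\alpha\in\Delta}m_\alpha(1-\sigma_\alpha)\in\C[W]$$
commutes with $W_\eta$ and so acts on $V_j$. For $\tau\in V_j$ define
$$y_\tau(\e)=\e^j\,\phi_\tau\big(i\pi(1-\e)\eta\big).$$
Let $y$ be the vector of the $y_\tau$, where $\tau$ runs through bases of
$V_0=\C,V_1,\dots,V_n$. Its first entry is $\phi_\mu(t_\e^2.x_0)$.

\begin{prop}\label{prop=ode}
We have $\e y'=R(\e)y$ with $R$ holomorphic near $[0,1)$. The matrix
$R(0)$ is block triangular, and its diagonal blocks are the transposes of
$(j-L)|_{V_j}$ for $0\le j\le n$.
\end{prop}

\begin{proof}
By the definition of $S_\eta$ and \eqref{eq=equi},
$$\partial_\eta\phi_\tau=\phi_{\eta\otimes\tau}
-\frac12\sum_{\alpha(\eta)>0}m_\alpha\,\alpha(\eta)\coth(\alpha)\,
\phi_{(1-\sigma_\alpha)\tau}.$$
The roots which vanish on the ray do not occur here. For $\tau\in V_j$ we
obtain
\begin{equation}\label{eq=ode}
\e\,y_\tau'=y_{(j+Z(\e))\tau}-i\pi\,y_{\eta\otimes\tau},
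\end{equation}
where
$$Z(\e)=\frac{\pi\e}2\sum_{\alpha(\eta)>0}m_\alpha\,\alpha(\eta)
\cot\big(\pi(1-\e)\alpha(\eta)\big)(1-\sigma_\alpha).$$
The element $Z(\e)$ commutes with $W_\eta$, so it preserves $V_j$. Since
$0<\alpha(\eta)\le1$, it is holomorphic near $[0,1)$, and $Z(0)=-L$.
Furthermore $\eta\otimes\tau\in V_{j+1}$.

For $j=n$ we close the system by Lemma~\ref{lem=close}, writing
$\phi_{\eta\otimes\tau}=\sum_{k\le n}\phi_{\tau_k}$. After averaging over
$W_\eta$ we have $\tau_k\in V_k$. Then
$y_{\eta\otimes\tau}=\sum_{k\le n}\e^{n+1-k}y_{\tau_k}$, and these terms
contribute nothing to $R(0)$.
\end{proof}

In real rank one, for instance, we can take $n=1$. The diagonal of $R(0)$
is then $(0,1-m_1)$, as expected from the Gauss hypergeometric equation.

\subsection{The spectrum of the residue}
For $0\le\kappa\le r$ put
\begin{equation}\label{eq=c}
c_\kappa=\kappa\Big(m_1+\frac b2+\frac{a_1}4(2r-1-\kappa)
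+a_2(r-\kappa)\Big).
\end{equation}

\begin{lem}\label{lem=spec}
On $V_j$ we have $\prod_{\kappa=0}^{\min(j,r)}(L-c_\kappa)=0$.
\end{lem}

\begin{proof}
The operator $L$ is self-adjoint for the natural inner product. So let
$L\tau=c\tau$ with $0\ne\tau\in V_j$. We must show that $c=c_\kappa$ for
some $\kappa\le\min(j,r)$.

For $w\in W'$ put
$k(w)=\langle\eta-w\eta,\eta\rangle/\langle\gamma_1^\vee,\eta\rangle$.
This function is $W_\eta$-biinvariant, and it takes the value $k$ on any
product of $k$ distinct reflections $\sigma_{\gamma_p}$. By (R2),
$$\langle w\tau,\tau\rangle=P(k(w))\qquad(w\in W')$$
for a unique polynomial $P\ne0$ of degree $\kappa\le r$.

We claim that $\kappa\le j$. The $\kappa$-th difference of $P$ at $0$ is
nonzero, and it equals
$$\big\langle(\sigma_{\gamma_1}-1)\cdots(\sigma_{\gamma_\kappa}-1)\tau,
\tau\big\rangle .$$
Extend the $\gamma_p^\vee$ to an orthogonal basis of $\af$. If $j<\kappa$,
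then each product of $j$ basis vectors omits some $\gamma_p^\vee$ with
$p\le\kappa$, and is killed by $\sigma_{\gamma_p}-1$. The difference would
then vanish. This proves the claim.

It remains to find $c$. For $\alpha\in\Delta$ we have
$\sigma_\alpha\eta=\eta-\alpha^\vee$, and hence
$$k(w_k\sigma_\alpha)=k+\nu_\alpha\,\alpha(w_k\eta)
=k+\nu_\alpha\Big(1-\sum_{p\le k}\alpha(\gamma_p^\vee)\Big).$$
Here $\nu_\alpha=|\gamma_1|^2/|\alpha|^2$ is $1$ for long roots and $2$
for short roots. Write $\delta_\nu P(k)=P(k)-P(k+\nu)$ and count roots by
(R1). For $k=0,\dots,r$ the identity
$c\langle w_k\tau,\tau\rangle=\langle w_kL\tau,\tau\rangle$ becomes
\begin{equation}\label{eq=rec}
\begin{split}
2cP={}&(m_1+b)(r-k)\,\delta_1P+m_1k\,\delta_{-1}P\\
&+\sum_{\nu=1,2}a_\nu\left[\binom{r-k}2\delta_\nu P
+\binom k2\delta_{-\nu}P\right].
\end{split}
\end{equation}
Now $\delta_{\pm\nu}P=\mp\nu P'-\frac{\nu^2}2P''\mp\cdots$. The two
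binomial coefficients have difference $\binom r2-(r-1)k$ and sum
$k^2+O(k)$. So the right side of \eqref{eq=rec} is a polynomial of degree
at most $\kappa\le r$, and \eqref{eq=rec} is an identity of polynomials.
The coefficients of $k^\kappa$ give
$$2c=(2m_1+b)\kappa+\sum_{\nu=1,2}a_\nu
\Big(\nu(r-1)\kappa-\frac{\nu^2}2\kappa(\kappa-1)\Big)=2c_\kappa .$$
This proves the lemma.
\end{proof}

\subsection{The leading exponent}
\begin{proof}[Proof of Theorem \ref{th=main}]
Put $e_\kappa=\kappa-c_\kappa$. We first check that
$\min_\kappa e_\kappa=s_\eta$, and that exactly $d_\eta+1$ indices attain
the minimum.
\begin{itemize}
\item If $a_2=0$, then
$e_{\kappa-1}-e_\kappa=m_1-1+\frac b2+\frac{a_1}2(r-\kappa)\ge0$.
The minimum is $e_r$. It is attained twice if $m_1=1$ and $b=0$, and
otherwise once.
\item For $B_l$ we have $e_0=0$, $e_1=1-(l-1)m_1-m_2$ and
$e_2=e_1+1+m_2-m_1$. By \eqref{eq=m} only $e_1$ is minimal.
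\item For $C_l$ we have $e_{\kappa-1}-e_\kappa=m_1-1+(l+1-2\kappa)m_2$.
By \eqref{eq=m} the minimum is $e_{\lceil l/2\rceil}$. It is attained twice
if $m_1=1$ and $l$ is odd, and otherwise once.
\end{itemize}
With the data of Table~1 this gives Table~2.

By Proposition~\ref{prop=ode} and Lemma~\ref{lem=spec}, the matrix $R(0)$
is annihilated by
\begin{equation}\label{eq=ind}
I(\lambda)=\prod_{j=0}^n\ \prod_{\kappa=0}^{\min(j,r)}
\big(\lambda-e_\kappa-(j-\kappa)\big).
\end{equation}
Write $s=s_\eta$ and $d=d_\eta$. The roots of $I$ are real and at least
$s$, and $s$ has multiplicity at most $d+1$. Therefore
$\|e^{-xR(0)}\|\le Ce^{-sx}(1+x)^d$ for $x\ge0$.

The rest is the standard treatment of a simple pole. The system continues
$y$ along $(0,1)$ and around $0$. Take $\e_0$ small, and regard $y$ and
$E=R(\e)-R(0)=O(e^{-x})$ as functions of $x\ge0$ through
$\e=\e_0e^{-x+i\vartheta}$, where $|\vartheta|\le\pi$. Then
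\begin{equation}\label{eq=duh}
y(x)=e^{-xR(0)}y(0)-\int_0^xe^{-(x-u)R(0)}E(u)y(u)\,du .
\end{equation}
Thus $g(x)=e^{sx}(1+x)^{-d}\|y(x)\|$ satisfies
$$g(x)\le C+C\int_0^x(1+u)^de^{-u}g(u)\,du .$$
By Gronwall's inequality $g$ is bounded, uniformly in $\vartheta$. This
proves (1).

By the method of Frobenius \cite[Ch.~4]{CL}, $y$ is a finite sum of terms
$\e^\lambda(\log\e)^kf(\e)$, with $\lambda$ an eigenvalue of $R(0)$ and
$f$ holomorphic at $0$. These $\lambda$ are real. Comparing the leading
term with (1) gives (2).
\end{proof}

\section{Matching lower bound for the unitary principal series}

This section is not needed for Theorem~\ref{th=main}. Its purpose is to
show that the exponents are attained. This was known in real rank one
\cite[Th.~5.1]{KS1} and for complex groups \cite[Prop.~7.8]{KO}. A general
lower bound of order $|\log\e|$ is \cite[Th.~2.4]{KS2}.

\begin{thm}\label{th=lower}
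For each $\mu\in i\af^*$ there is a $c>0$ such that, for small $\e>0$,
$$\phi_\mu(t_\e^2.x_0)\ge c\,\e^{s_\eta}|\log\e|^{d_\eta}.$$
\end{thm}

We bound $\phi_\mu$ below by the volume of a ball in the stabilizer of the
boundary point, and then estimate this volume.

\subsection{Reduction to the stabilizer}
Put $z_\e=t_\e.x_0$, and let $H$ be the identity component of the
stabilizer of $z_0$ in $G$. Its Lie algebra consists of the fixed points of
$\Ad(t_0^2)\theta$ in $\gf$. With $\gf_\lambda$ the eigenspaces of
$\ad\eta$, this means
$$\hf=(\gf_0\cap\kf)\oplus\{U-\theta U\mid U\in\gf_1\}.$$
In particular $H$ is reductive, and $H\cap K$ centralizes $\eta$.

\begin{lem}\label{lem=vol}
For $\mu\in i\af^*$ there are $c,\delta>0$ such that, for $0<\e<1$,
$$\phi_\mu(t_\e^2.x_0)\ge c\vol_H(H_\e),\qquad
H_\e=\{h\in H\mid\e\|\Ad(h)\eta\|\le\delta\}.$$
\end{lem}

\begin{proof}
We use the following known facts; see \cite[\S4]{KS1}, \cite[\S1]{KS2} and
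\cite{GK}. The crown lies in the open set
$\mathcal C=N_\C A_\C.x_0\simeq N_\C A_\C/F$, where $F$ is finite. The
function $\log a$ extends holomorphically to $\Xi$ with bounded imaginary
part. Finally,
$\phi_\mu(t_\e^2.x_0)=\int_K|a(kz_\e)^{\rho+\mu}|^2\,dk$. Hence
$$\phi_\mu(t_\e^2.x_0)\ge c\int_K|a(kz_\e)^{2\rho}|\,dk .$$

Let $Q\subset\mathcal C$ be a compact neighborhood of $z_0$. For
$z\in\mathcal C$ let $v(z)$ be the measure of $\{na\mid naz\in Q\}$ with
respect to $a^{-2\rho}\,dn\,da$. Then $v(naz)=a^{2\rho}v(z)$, so
$v(z)/|a(z)^{2\rho}|$ is $NA$-invariant. This quotient vanishes outside
$NAQ$, and it is bounded on $Q$ because $NA$ acts properly on $\mathcal C$.
So it is bounded. Since $dg=a^{-2\rho}\,dn\,da\,dk$, we get
$$\phi_\mu(t_\e^2.x_0)\ge c\int_Kv(kz_\e)\,dk
=c\vol_G\{g\in G\mid gz_\e\in Q\}.$$

For $h\in H$ we have $hz_\e=\exp(-\frac{i\pi}2\e\Ad(h)\eta).z_0$. Thus
$\mathcal UH_\e z_\e\subset Q$ for all $\e$, if $\delta$ and the
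neighborhood $\mathcal U$ of $1$ in $G$ are small. Integration over $G/H$
gives
$\vol_G(\mathcal UH_\e)\ge\vol_{G/H}(\mathcal UH/H)\vol_H(H_\e)$.
\end{proof}

\subsection{Volume growth in the stabilizer}
Choose $E_p\in\gf^{\gamma_p}$ with $[E_p,\theta E_p]=-\gamma_p^\vee$. The
resulting copies of $\mathfrak{sl}(2,\R)$ commute. For $t\in\R^r$ put
$E(t)=\sum t_pE_p$ and $Y(t)=E(t)-\theta E(t)$. Define
$$(a^+,a^-)=\begin{cases}
(\frac{a_1}2+a_2,\ \frac{a_1}2)&\text{if }m_1=1,\\[2pt]
(\frac{a_1+a_2}2,\ \frac{a_1+a_2}2)&\text{if }m_1\ge2.\end{cases}$$
The next lemma belongs to the theory of real bounded symmetric domains
\cite{Lo}. We include the computation in our notation.

\begin{lem}\label{lem=polar}
For suitable signs of the $E_p$, the $Y(t)$ form a maximal abelian subspace
of $\hf\cap\pf$, and in the associated polar coordinates the Haar measure
of $H$ has density
$$J(t)=\prod_p|\sinh2t_p|^{m_1-1}|\sinh t_p|^{b}
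\prod_{p<q}|\sinh(t_p-t_q)|^{a^+}|\sinh(t_p+t_q)|^{a^-}.$$
\end{lem}

\begin{proof}
Identify $\hf\cap\pf$ with $\gf_1$. Then $(\ad Y(t))^2$ becomes
$$U\mapsto\sum_pt_p^2[\gamma_p^\vee,U]-(\ad E(t))^2\theta U .$$
On the root spaces of type $\{p\}$ this is $t_p^2$. It kills $E_p$. If
$U\in\gf^{\gamma_p}$ is orthogonal to $E_p$, then $[E_p,\theta U]$ lies in
$\kf$ and so equals $[\theta E_p,U]$; this gives the eigenvalue $4t_p^2$.
On the sum of the root spaces of type $\{p,q\}$ the operator is
$t_p^2+t_q^2-2t_pt_q\iota$, where $\iota=\ad E_p\ad E_q\,\theta$ is an
involution. So the eigenvalues there are $(t_p\mp t_q)^2$.

We claim that their multiplicities are $a^\pm$. If $m_1\ge2$, moving $E_p$
to $-E_p$ on its sphere deforms $\iota$ into $-\iota$ through involutions,
so $\iota$ has trace $0$. Let $m_1=1$. Since $\iota$ maps $\gf^\alpha$ to
$\gf^{\gamma_p+\gamma_q-\alpha}$, only the short root
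$(\gamma_p+\gamma_q)/2$ can contribute to the trace. If it is present, then
the root spaces for $\Sigma_\eta\cap\sum\R\gamma_p$ generate an algebra of
type $C_r$ whose long roots have multiplicity one. This algebra is
Hermitian of tube type, and its intersection with $\gf_1$ is a Euclidean
Jordan algebra \cite[Ch.~X]{FK}. Choose the signs so that the $E_p$ form a
Jordan frame. Then $\frac12(\ad\sum E_p)^2\theta$ is the identity of the
Jordan algebra, so $\iota=1$ on the short root space. This proves the
claim.

For generic $t$ the kernel of the operator is spanned by the $E_p$, which
gives maximality. The density is the product of the $|\sinh\lambda|$ over
the nonzero eigenvalues $\lambda^2$, by \cite[Ch.~I, Th.~5.8]{Hel2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th=lower}]
The element $\eta-\frac12\sum\gamma_p^\vee$ commutes with $Y(t)$. So
$\|\Ad(\exp Y(t))\eta\|\le Ce^{2\max|t_p|}$, and
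$$\vol_H(H_\e)\ge c\int_{[-\ell,\ell]^r}J(t)\,dt,\qquad
\text{where } e^{2\ell}=\delta/(C\e).$$
Where all arguments of $\sinh$ are at least $1$ in absolute value, we have
$J\ge ce^\beta$ with
$$\beta(t)=(2m_1-2+b)\sum_p|t_p|
+\sum_{p<q}\big(a^+|t_p-t_q|+a^-|t_p+t_q|\big).$$
For large $\ell$, every point of $[-\ell,\ell]^r$ lies at bounded distance
from a unit cube in $[-\ell,\ell]^r$ on which this holds. So the integral
is at least $ce^{\ell\beta(u)}$ for each $u\in[-1,1]^r$. If $\beta$ is
constant on a segment in $[-1,1]^r$ containing $u$, we can use $c\ell$
disjoint cubes and gain a factor $\ell\asymp|\log\e|$. By
Lemma~\ref{lem=vol} it now suffices to find $u$ with $\beta(u)=-2s_\eta$,
and a segment of such points when $d_\eta=1$.
\begin{itemize}
\item Let $a_2=0$, and take $u=(1,\dots,1)$. Then
$\beta(u)=r(2m_1-2+b)+a_1\binom r2=-2e_r$. If $m_1=1$ and $b=0$, the last
coordinate may vary in $[-1,1]$.
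\item Let $a_2\ne0$ and $m_1=1$. Take $\lfloor r/2\rfloor$ coordinates
equal to $1$ and as many equal to $-1$. For odd $r$ the remaining one may
vary in $[-1,1]$. Then $\beta(u)=2(l-2+m_2)$ for $B_l$, and
$\beta(u)=2m_2\lfloor l/2\rfloor\lceil l/2\rceil$ for $C_l$.
\item Let $a_2\ne0$ and $m_1\ge2$, so that $m_2=2m_1-2$. Take
$u=(1,\dots,1)$. Then $\beta(u)=4l-2$ for $B_l$, where $m_1=2$, and
$\beta(u)=m_2\binom{l+1}2$ for $C_l$.
\end{itemize}
In each case $\beta(u)=-2s_\eta$.
\end{proof}

\section{Concluding remarks}

\subsection{Hypergeometric functions}
In \cite{KO} the exponents are also determined for the Heckman--Opdam
hypergeometric function with real multiplicities $m\ge0$ subject to
\eqref{eq=m}, and they are shown to be attained for generic $m$. This
function satisfies (D2), so Section~\ref{sec=upper} applies to it without
change.

Generic attainment follows, as in \cite{KO}, by continuation from the
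complex case. The proof of Lemma~\ref{lem=close} shows that $R(\e)$ can be
chosen polynomial in $(m,\mu)$, and $y$ is holomorphic in $(m,\mu)$ near
the set $m\ge0$ by \cite{O2}. The identity $I(R(0))=0$ is polynomial in
$m$, so it holds for complex $m$. On the convex part of the cone where
$m_1>1$, the least root $s_\eta(m)$ of \eqref{eq=ind} is simple and affine
in $m$. In a complex neighborhood of this part, $e^{-x(R(0)-s_\eta(m))}$
therefore converges locally uniformly as $x\to\infty$. By \eqref{eq=duh}
so does $\e^{-s_\eta(m)}y$. The first entry of the limit is thus
holomorphic in $(m,\mu)$. By Theorem~\ref{th=lower} it is nonzero when $m$
belongs to a complex group and $\mu\in i\af^*$. Hence it is nonzero
generically.

\subsection{Leading characters}
Table~4 of \cite{KO} also lists a character of $W'$ for each $\eta$. It
labels the monodromy block in which $s_\eta$ is found, and it does not
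enter the estimates. In the present proof its place is taken by the integer
$\kappa$ which minimizes $\kappa-c_\kappa$.

\begin{thebibliography}{Hel2}
\small
\bibitem[BCN]{BCN} A.~E. Brouwer, A.~M. Cohen and A. Neumaier,
\emph{Distance-regular graphs}, Springer, 1989.

\bibitem[Ch]{Ch} I. Cherednik, \emph{A unification of
Knizhnik--Zamolodchikov and Dunkl operators via affine Hecke algebras},
Invent. Math. \textbf{106} (1991), 411--431.

\bibitem[CL]{CL} E.~A. Coddington and N. Levinson, \emph{Theory of ordinary
differential equations}, McGraw-Hill, 1955.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric
cones}, Oxford University Press, 1994.

\bibitem[GK]{GK} S. Gindikin and B. Kr\"otz, \emph{Invariant Stein domains
in Stein symmetric spaces and a nonlinear complex convexity theorem},
Int. Math. Res. Not. (2002), 959--971.

\bibitem[H1]{H1} G.~J. Heckman, \emph{An elementary approach to the
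hypergeometric shift operators of Opdam}, Invent. Math. \textbf{103}
(1991), 341--350.

\bibitem[H2]{H2} G.~J. Heckman, \emph{Dunkl operators}, S\'eminaire
Bourbaki, Exp.~828, Ast\'erisque \textbf{245} (1997), 223--246.

\bibitem[Hel1]{Hel1} S. Helgason, \emph{Differential geometry, Lie groups,
and symmetric spaces}, Academic Press, 1978.

\bibitem[Hel2]{Hel2} S. Helgason, \emph{Groups and geometric analysis},
Academic Press, 1984.

\bibitem[KO]{KO} B. Kr\"otz and E. Opdam, \emph{Analysis on the crown
domain}, Geom. Funct. Anal. \textbf{18} (2008), 1326--1421. Theorems and
tables are quoted from arXiv:math/0606213.

\bibitem[KS1]{KS1} B. Kr\"otz and R.~J. Stanton, \emph{Holomorphic
extensions of representations: (I) automorphic functions}, Ann. of Math.
\textbf{159} (2004), 641--724.

\bibitem[KS2]{KS2} B. Kr\"otz and R.~J. Stanton, \emph{Holomorphic
extensions of representations: (II) geometry and harmonic analysis},
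Geom. Funct. Anal. \textbf{15} (2005), 190--245.

\bibitem[La]{La} L. Langen, \emph{Uniform bounds on the Dunkl kernel},
arXiv:2607.02176.

\bibitem[Lo]{Lo} O. Loos, \emph{Bounded symmetric domains and Jordan
pairs}, Lecture notes, University of California, Irvine, 1977.

\bibitem[Mo]{Mo} C.~C. Moore, \emph{Compactifications of symmetric spaces
II: the Cartan domains}, Amer. J. Math. \textbf{86} (1964), 358--378.

\bibitem[O1]{O1} E.~M. Opdam, \emph{Dunkl operators, Bessel functions and
the discriminant of a finite Coxeter group}, Compositio Math. \textbf{85}
(1993), 333--373.

\bibitem[O2]{O2} E.~M. Opdam, \emph{Harmonic analysis for certain
representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995),
75--121.

\bibitem[OS]{OS} T. Oshima and N. Shimeno, \emph{Heckman--Opdam
hypergeometric functions and their specializations}, RIMS K\^oky\^uroku
Bessatsu \textbf{B20} (2010), 129--162.

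\bibitem[RRS]{RRS} R. Richardson, G. R\"ohrle and R. Steinberg,
\emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math.
\textbf{110} (1992), 649--671.

\bibitem[RJ]{RJ} M. R\"osler and M. de Jeu, \emph{Asymptotic analysis for
the Dunkl kernel}, J. Approx. Theory \textbf{119} (2002), 110--126.

\bibitem[Si]{Si} T. Simon, \emph{Polynomial growth of holomorphic
extensions of orbit maps of $K$-finite vectors at the boundary of the
crown}, arXiv:2403.13572.
\end{thebibliography}
\end{document}
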